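\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the limit theorem for branching\\[3pt]
random walk in $\Z^4$ with branching at the origin}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\slshape\bfseries Summary.} Hu, Vatutin and Topchii showed that a critical branching random walk in $\Z^4$, whose particles reproduce at the origin alone, occupies the origin at time $t$ with probability asymptotic to $Ct^{-1}\log t$. They also found the conditional limit law of the number of particles there. We give a short self-contained proof of both statements under the same hypotheses. The first follows from a maximum principle, and the second from the integration of a Riccati equation.
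\end{quote}

\section{Introduction}

Let $A=(a(\x,\y))_{\x,\y\in\Z^4}$ be the generator of a continuous time random walk, put $a:=-a(\zero,\zero)>0$, and fix $\alpha\in(0,1)$. We study a system of independent particles started from one particle at the origin. Away from the origin a particle moves according to $A$. A particle at the origin waits for an exponential time of mean $1$. Then, with probability $1-\alpha$, it jumps, choosing the site $\y\ne\zero$ with probability $a(\zero,\y)/a$. With probability $\alpha$ it is instead replaced by a random number of new particles at the origin. This number has generating function $f$.

The model makes sense on every lattice $\Z^d$. The number of particles at the origin was studied by Vatutin and Topchii, for $d=1$ in \cite{VT04} and for $d\neq4$ in \cite{VT11}. The case $d=4$ was settled by Hu, Vatutin and Topchii \cite{HVT}. Building on these papers, Bulinskaya \cite{B} treated arbitrary starting and observation points. We keep the assumptions of \cite{HVT}.

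\medskip
\textbf{Hypothesis (I)}: The walk is irreducible, $a(\x,\y)=a(\y,\x)=a(\y-\x)$, $a(\x)\ge0$ for $\x\ne\zero$, and
\[
\sum_{\x}a(\x)=0,\qquad \sum_{\x}|\x|^2a(\x)<\infty .
\]

Write $h_4$ for the probability that the walk, having jumped out of the origin, never returns.

\medskip
\textbf{Hypothesis (II)}: $\alpha f'(1)+(1-\alpha)(1-h_4)=1$ and $0<f''(1)<\infty$.

\medskip
Let $p(t):=e^{tA}(\zero,\zero)$ and $\gamma_4:=\lim_{t\to\infty}t^2p(t)$; see (\ref{llt}) below. Denote by $\mu_0(t)$ the number of particles at the origin at time $t$, and put $q(t):=\Pro(\mu_0(t)>0)$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Hu, Vatutin and Topchii]\label{main}
Under Hypotheses (I) and (II), as $t\to\infty$,
\begin{equation}\label{surv}
q(t)\sim C\,\frac{\log t}{t},\qquad C:=\frac{3a(1-\alpha)\gamma_4h_4^2}{\alpha f''(1)}>0,
\end{equation}
and, for every $x>0$,
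\begin{equation}\label{yag}
\Pro\left(\frac{\mu_0(t)}{\E[\mu_0(t)\mid\mu_0(t)>0]}\le x\;\Big|\;\mu_0(t)>0\right)\to\frac13+\frac23\left(1-e^{-2x/3}\right).
\end{equation}
\end{theorem}

The only earlier proof known to us is that of \cite{HVT}. There (\ref{surv}) is reached in three stages: a second moment lower bound, a rough upper bound, and a second order analysis which needs both. For (\ref{yag}), all moments of $\mu_0(t)$ are found from an infinite mean renewal theorem and the Fa\`a di Bruno formula. The extra moment assumptions are then removed by polynomial approximation of $f$ and a comparison lemma.

From \cite{HVT} we borrow the idea of looking at the equation for $q$ at record times, and the convolution estimate behind Lemma \ref{Ltest}. The new point is to take the records of the ratio of $q(t)$ to $t^{-1}\log^\beta t$ with a deliberately wrong exponent $\beta\ne1$. Any bounded time interval then becomes irrelevant, and no preliminary bound beyond $q(t)\to0$ is required. One argument gives the sharp upper bound as $\beta\uparrow1$ and the sharp lower bound as $\beta\downarrow1$.

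To get (\ref{yag}) we work with the equation for the generating function, as is done for related models in \cite{VT04,VT11,VIT}. On the relevant scale it becomes a Riccati equation. We integrate it by passing to reciprocals, as in the classical proof of Yaglom's theorem \cite[Section I.9]{AN}. No moment of $\mu_0(t)$ beyond the first is used, and $f$ need not be approximated.

Section \ref{s:aux} derives the basic equations and proves all the estimates we need, including those on the random walk. Theorem \ref{main} is proved in Section \ref{s:main}.

\section{Auxiliary results and basic equations}\label{s:aux}

Set
\[
c:=a(1-\alpha)\gamma_4h_4^2,\qquad B:=\frac{\alpha f''(1)}2,\qquad\text{so that}\quad C=\frac{3c}{2B}.
\]
We write $v*w(t):=\int_0^tv(t-u)w(u)\,du$ and $\hat v(\lambda):=\int_0^\infty e^{-\lambda t}v(t)\,dt$. Unspecified limits are taken as $t\to\infty$. Three standard facts will be used.

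The first is Karamata's theorem \cite[Section XIII.5]{F}. If $v\ge0$ and $b>0$, then $\hat v(\lambda)\sim b/\lambda$ as $\lambda\downarrow0$ if and only if $\int_0^tv(u)\,du\sim bt$.

The second is the local limit theorem. Let $\chi(z):=\sum_\x a(\x)(1-\cos\langle\x,z\rangle)$. By Hypothesis (I), $\chi$ is continuous, it vanishes in $[-\pi,\pi]^4$ only at $0$, and $\chi(z)=\frac12\langle z,\Sigma z\rangle+o(|z|^2)$ as $z\to0$, with $\Sigma$ positive definite. So $\chi(z)/|z|^2$ is bounded away from zero on the cube. Rescaling $z$ by $\sqrt t$, we get by dominated convergence
\begin{equation}\label{llt}
t^2p(t)=\frac{t^2}{(2\pi)^4}\int_{[-\pi,\pi]^4}e^{-t\chi(z)}\,dz\to\frac1{(2\pi)^2\sqrt{\det\Sigma}}=\gamma_4 .
\end{equation}

The third concerns a real symmetric matrix $S$ with bounded absolute row sums, which is thus a bounded self-adjoint operator on $\ell^2$. For $v\in\ell^2$ the function $\langle v,e^{tS}v\rangle$ is convex in $t$, since its second derivative is $\|Se^{tS/2}v\|^2$. Consequently,
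\begin{equation}\label{mono}
\text{if $\langle v,e^{tS}v\rangle$ is bounded on $[0,\infty)$, then it is nonincreasing.}
\end{equation}

Consider a particle which has just jumped out of the origin. Let $A_0$ be the restriction of $A$ to $\Z^4\setminus\{\zero\}$, that is, the generator of the walk killed at the origin, and let $\mathbf a:=(a(\x))_{\x\ne\zero}$. The time the particle takes to return has the defective density
\[
\rho(t):=\sum_{\x,\y\ne\zero}\frac{a(\x)}a\,e^{tA_0}(\x,\y)\,a(\y)=\frac1a\langle\mathbf a,e^{tA_0}\mathbf a\rangle ,
\]
of total mass $1-h_4$. Put
\[
g(t):=(1-\alpha)\rho(t),\qquad H(t):=\int_t^\infty g(u)\,du .
\]
Estimates of the following kind are due to Vatutin and Topchii \cite{VT11}.

\begin{lemma}\label{Lg}
We have $c>0$, $g(t)\sim c/t^{2}$ and $H(t)\sim c/t$.
\end{lemma}

\begin{proof}
Since $0\le\rho\le a$, the function $g$ is nonincreasing by (\ref{mono}). Decomposing the walk at its first return gives $\hat p=(1+a\hat\rho\hat p)/(\lambda+a)$, that is,
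\[
a\hat\rho(\lambda)=\lambda+a-1/\hat p(\lambda).
\]
By (\ref{llt}), $\hat p(0)$ is finite, so $ah_4=1/\hat p(0)>0$. Also by (\ref{llt}), $\hat p'(\lambda)=O(\log(1/\lambda))$ and $\hat p''(\lambda)\sim\gamma_4/\lambda$ as $\lambda\downarrow0$. Therefore
\[
\hat g''(\lambda)=\frac{1-\alpha}a\left(\frac{\hat p''(\lambda)}{\hat p(\lambda)^2}-\frac{2\hat p'(\lambda)^2}{\hat p(\lambda)^3}\right)\sim\frac c\lambda,\qquad\lambda\downarrow0 .
\]
Karamata's theorem yields $U(t):=\int_0^tu^2g(u)\,du\sim ct$. For $\kappa>1$ the monotonicity of $g$ gives
\[
\kappa^{-2}\,\frac{U(\kappa t)-U(t)}{\kappa t-t}\le t^2g(t)\le\kappa^2\,\frac{U(t)-U(t/\kappa)}{t-t/\kappa}.
\]
Both fractions tend to $c$. Letting $\kappa\downarrow1$ proves the claim for $g$, and the claim for $H$ follows by integration.
\end{proof}

We now turn to the branching system. For $0\le s<1$ let
\[
q(t;s):=1-\E s^{\mu_0(t)},\qquad P(t):=\E\mu_0(t),
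\]
so that $q(t)=q(t;0)\le P(t)$. Put $\Phi(x):=\alpha\big(f(1-x)-1+f'(1)x\big)$. By Taylor's formula,
\begin{equation}\label{Phi}
0\le\Phi(x)\le Bx^2\quad(0\le x\le1),\qquad\Phi(x)\sim Bx^2\quad(x\downarrow0).
\end{equation}
A particle which leaves the origin contributes nothing to $\mu_0$ until it returns, and then it starts afresh. Conditioning on the end of the first waiting time, we see that $Q:=q(\cdot\,;s)$ satisfies
\begin{equation}\label{first}
Q(t)=(1-s)e^{-t}+\int_0^te^{-(t-u)}\Big[\alpha\big(1-f(1-Q(u))\big)+g*Q(u)\Big]\,du .
\end{equation}
In particular, $Q$ is strictly positive and continuously differentiable. The mean size of the population is at most $e^{\alpha f'(1)t}$, whatever the starting point. We may therefore divide (\ref{first}) by $1-s$ and let $s\uparrow1$, which gives the corresponding linear equation for $P$.

For $w\in C^1[0,\infty)$ define
\[
\LL w:=g*w-H(0)w-w'=-(w+H*w)' .
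\]
Hypothesis (II) says that $1-\alpha f'(1)=H(0)$. So differentiation of (\ref{first}) and of its linear version gives our basic equations
\begin{equation}\label{basic}
\LL Q=\Phi(Q),\quad Q(0)=1-s;\qquad\qquad\LL P=0,\quad P(0)=1 .
\end{equation}
In integrated form they read
\begin{equation}\label{integ}
Q+H*Q=y,\qquad P+H*P=1,\qquad\text{where}\quad y(t):=1-s-\int_0^t\Phi(Q(u))\,du .
\end{equation}
Hence $P*y=(P+H*P)*Q=1*Q$, and differentiating this identity we obtain
\begin{equation}\label{duh}
Q=(1-s)P-P*\Phi(Q).
\end{equation}

The next lemma is known \cite{HVT,B}. The symmetrization in its proof goes back to Yarovaya; see \cite[Lemma 1]{B}.

\begin{lemma}\label{LP}
The function $P$ is nonincreasing, $0<P\le1$, and $P(t)\sim1/(c\log t)$.
\end{lemma}

\begin{proof}
We have $P\ge q>0$, and $P\le1$ by (\ref{integ}). The backward equation for the means gives $P(t)=e^{tM}(\zero,\zero)$. Here $M$ agrees with $A$ outside row $\zero$, while $M(\zero,\zero)=\alpha f'(1)-1$ and $M(\zero,\y)=(1-\alpha)a(\y)/a$ for $\y\ne\zero$. Multiply row $\zero$, and divide column $\zero$, by $\sqrt{a/(1-\alpha)}$. This conjugation makes $M$ symmetric and does not change $e^{tM}(\zero,\zero)$. So $P$ is nonincreasing by (\ref{mono}).

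Let $m(t):=1+\int_0^tH(u)\,du\sim c\log t$. Evaluating $P+H*P=1$ at $t$ and at $2t$, and using the monotonicity of $P$ and $H$, we get
\[
m(t)P(t)\le1\le m(t)P(t)+H(t)\int_0^tP(u)\,du .
\]
The left inequality shows that $P(t)\to0$. Since $H(t)=O(1/t)$, the last term then tends to zero, and $m(t)P(t)\to1$.
\end{proof}

Finally, we apply $\LL$ to the test functions
\[
w_\beta(t):=\frac{\log^\beta(t+2)}{t+2},\qquad\beta>0 .
\]
For $\beta\le1$ this is essentially the computation of \cite[Lemma 2.4]{HVT}.

\begin{lemma}\label{Ltest}
For every $\beta>0$,
\[
\LL w_\beta(t)\sim c\left(1+\frac1{1+\beta}\right)w_1(t)\,w_\beta(t).
\]
\end{lemma}

\begin{proof}
Write $w=w_\beta$ and split the convolution at $t/2$:
\[
\LL w(t)=\int_0^{t/2}g(u)\big(w(t-u)-w(t)\big)\,du+\int_0^{t/2}g(t-u)w(u)\,du-H(t/2)w(t)-w'(t).
\]
Since $-w'(t)\sim w(t)/t$, the last two terms are $O(w(t)/t)$, which is negligible. Uniformly in $0\le u\le t/2$, Taylor's formula and Lemma \ref{Lg} give
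\[
w(t-u)-w(t)=-uw'(t)+O\Big(\frac{u^2w(t)}{t^2}\Big),\qquad g(t-u)=\frac{c+o(1)}{t^2}+O\Big(\frac u{t^3}\Big).
\]
As $\int_0^{t/2}ug(u)\,du\sim c\log t$ and $\int_0^{t/2}u^2g(u)\,du=O(t)$, the first integral is asymptotic to $c\,w_1(t)w(t)$. As $\int_0^{t/2}w(u)\,du\sim(1+\beta)^{-1}\log^{1+\beta}t$ and $\int_0^{t/2}uw(u)\,du=O(t\log^\beta t)$, the second is asymptotic to $c(1+\beta)^{-1}w_1(t)w(t)$.
\end{proof}

\section{Proofs of the main results}\label{s:main}

We begin with the probability that the origin is occupied. The sign argument below is the usual maximum principle for derivatives with memory (compare \cite{L}), applied to a ratio.

\begin{proposition}\label{Psurv}
We have $q(t)\sim Cw_1(t)$.
\end{proposition}

\begin{proof}
Fix $\beta>0$ and $\varepsilon\in(0,1)$, and set
\[
r(t):=\frac{q(t)}{w_\beta(t)}>0,\qquad C_\beta:=\frac cB\left(1+\frac1{1+\beta}\right).
\]
Note that $C_\beta\to C$ as $\beta\to1$. Since $q(t)\le P(t)\to0$, we have $\LL q=\Phi(q)\sim Bq^2$. By Lemma \ref{Ltest}, $\LL w_\beta(t)$ is positive for large $t$, and
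\begin{equation}\label{ratio}
\frac{\LL q(t)}{r(t)\,\LL w_\beta(t)}\sim\frac{q(t)}{C_\beta w_1(t)}=\frac{r(t)}{C_\beta\log^{1-\beta}(t+2)} .
\end{equation}
On the other hand, the definition of $\LL$ gives, for $\tau>0$,
\[
r(\tau)\LL w_\beta(\tau)-\LL q(\tau)=\int_0^\tau g(\tau-u)w_\beta(u)\big(r(\tau)-r(u)\big)\,du+w_\beta(\tau)r'(\tau).
\]
Both terms on the right are nonnegative if $r(\tau)=\max_{[0,\tau]}r$, and both are nonpositive if $r(\tau)=\min_{[0,\tau]}r$. In view of (\ref{ratio}), there is $T>0$ such that for all $\tau\ge T$
\begin{align}
r(\tau)=\max_{[0,\tau]}r\quad&\Longrightarrow\quad r(\tau)\le(1+\varepsilon)C_\beta\log^{1-\beta}(\tau+2),\label{high}\\
r(\tau)=\min_{[0,\tau]}r\quad&\Longrightarrow\quad r(\tau)\ge(1-\varepsilon)C_\beta\log^{1-\beta}(\tau+2).\label{low}
\end{align}

Let $\beta<1$. Given $t$, choose a point $\tau$ at which $r$ attains its maximum over $[0,t]$. Either $\tau<T$ or (\ref{high}) applies. Since $\log^{1-\beta}(t+2)$ is increasing,
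\[
r(t)\le\max\Big\{\max_{[0,T]}r,\ (1+\varepsilon)C_\beta\log^{1-\beta}(t+2)\Big\}.
\]
The first entry is a constant and the second tends to infinity. Thus $q(t)\le(1+\varepsilon)C_\beta w_1(t)$ for all large $t$.

Let $\beta>1$. Now $\log^{1-\beta}(t+2)$ is decreasing. Choosing a point of minimum and using (\ref{low}), we get
\[
r(t)\ge\min\Big\{\min_{[0,T]}r,\ (1-\varepsilon)C_\beta\log^{1-\beta}(t+2)\Big\}.
\]
The first entry is a positive constant and the second tends to zero. Thus $q(t)\ge(1-\varepsilon)C_\beta w_1(t)$ for all large $t$.

It remains to let $\varepsilon\downarrow0$ and $\beta\to1$ in the two bounds.
\end{proof}

Next we find $q(t;s)$ for $s$ close to $1$.

\begin{proposition}\label{Pgen}
Let $s=s(t)\in[0,1)$ be such that $B(1-s)\,tP^2(t)\to\Lambda\in(0,\infty)$. Then
\[
q(t;s)\sim\frac{(1-s)P(t)}{1+\Lambda}.
\]
\end{proposition}

\begin{proof}
Put
\[
J(t):=\int_0^tP^2(v)\,dv,\qquad\Delta(t):=\int_0^t\left(\frac{P(t-v)}{P(t)}-1\right)P^2(v)\,dv .
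\]
By Lemma \ref{LP}, $P(v)\sim P(t)$ and $P(t-v)\sim P(t)$ uniformly for $t/\log^4t\le v\le t-t/\log^4t$. The rest of $[0,t]$ has length $o(tP^3(t))$, and both integrands lie between $0$ and $1/P(t)$. Hence $J(t)\sim tP^2(t)$ and $\Delta(t)=o(J(t))$. Since $J$ increases to infinity and $\Delta$ is continuous, also $\max_{[0,t]}\Delta=o(J(t))$. So $\theta:=1-s(t)$ satisfies
\begin{equation}\label{theta}
B\theta J(t)\to\Lambda,\qquad\theta\to0,\qquad\theta\max_{[0,t]}\Delta\to0 .
\end{equation}

For $0\le u\le t$ let $Q(u):=q(u;s(t))$, and let $y(u)$ be as in (\ref{integ}). Equation (\ref{duh}) shows that $Q\le\theta P$. Together with (\ref{Phi}) and the monotonicity of $P$, it also gives
\begin{equation}\label{gap}
0\le y(u)-\frac{Q(u)}{P(u)}=\int_0^u\left(\frac{P(u-v)}{P(u)}-1\right)\Phi(Q(v))\,dv\le B\theta^2\Delta(u).
\end{equation}
In particular $0<Q\le Py$, so that
\begin{equation}\label{ric}
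\left(\frac1y\right)'=\frac{\Phi(Q)}{y^2}\le BP^2 .
\end{equation}
As $y(0)=\theta$, it follows that $\theta/y(u)\le1+B\theta J(t)=O(1)$. Dividing (\ref{gap}) by $y(u)$ and using (\ref{theta}), we find
\[
Q(u)\sim P(u)y(u)\qquad\text{uniformly in }u\in[0,t].
\]
Since $Q\le\theta\to0$, relation (\ref{Phi}) now improves (\ref{ric}) to $(1/y)'\sim BP^2$, uniformly on $[0,t]$. Integration gives
\[
\frac\theta{y(t)}=1+(1+o(1))B\theta J(t)\to1+\Lambda ,
\]
and therefore $Q(t)\sim P(t)y(t)\sim\theta P(t)/(1+\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{Psurv} gives (\ref{surv}). Together with Lemma \ref{LP}, it also gives
\[
\E[\mu_0(t)\mid\mu_0(t)>0]=\frac{P(t)}{q(t)}\sim\frac t{cC\log^2t}\to\infty,\qquad Bt\,q(t)P(t)\to\frac{BC}c=\frac32 .
\]
Fix $\lambda>0$ and take $s:=e^{-\lambda q(t)/P(t)}$. Then $1-s\sim\lambda q(t)/P(t)$, so Proposition \ref{Pgen} applies with $\Lambda=3\lambda/2$. Thus
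\[
\E\left[e^{-\lambda\mu_0(t)q(t)/P(t)}\,\Big|\,\mu_0(t)>0\right]=1-\frac{q(t;s)}{q(t)}\to1-\frac\lambda{1+3\lambda/2}=\frac13+\frac23\cdot\frac2{2+3\lambda}.
\]
The limit is the Laplace transform of the distribution function $\frac13+\frac23(1-e^{-2x/3})$, $x\ge0$, which is continuous at every $x>0$. The continuity theorem for Laplace transforms \cite[Section XIII.1]{F} yields (\ref{yag}).
\end{proof}

\end{document}
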